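\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\cc{{\mathfrak c}}
\def\su{\subset}
\def\se{\setminus}
\def\de{\delta}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\al{\alpha}
\def\be{\beta}
\def\emp{\emptyset}
\def\cov{{\rm cov}({\cal N})}

\begin{document}
\title{Functions preserving strongly meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $X\su\rr$ is strongly meager if $X+N\ne\rr$ for every null set $N$. Assume
that $\rr$ is not the union of fewer than continuum many null sets. We prove
that a one-to-one Borel function $f\colon\rr\to\rr$ maps strongly meager sets
to strongly meager sets if and only if $f(x)-cx$ takes only countably many
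values for some constant $c$. In particular, the only homeomorphisms with this
property are the affine ones. We also show that the conjecture of Jung and Lai,
which identifies the strongly meager sets with the sets having an affine copy in
every set of full measure, is independent of ZFC.
\end{abstract}

\section{Introduction and main results}
We write $|A|$ for the Lebesgue measure of $A$, and call $A$ {\it null} if
$|A|=0$. A set $X\su\rr$ is {\it strongly meager} if $X+N\ne\rr$ for every null
set $N$. Equivalently, for every null set $N$ there is a $t$ with
$X\cap(N+t)=\emp$. Subsets and affine images of a strongly meager set $X$ are
strongly meager. So is $X+S$ for countable $S$, as we see by replacing $N$ with
$N-S$.

Laczkovich \cite{L} proved that if $A,B$ are measurable and $B$ contains a
translate of each null subset of $A$, then $B$ contains a translate of almost
all of $A$. As he points out, the case $A=\rr$ leads to set theory: $B$ contains
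a translate of each null set exactly when $\rr\se B$ is strongly meager. What
kind of smallness does this property express?

For category the question has a complete answer. By the theorem of Galvin,
Mycielski and Solovay \cite{GMS}, we have $X+M\ne\rr$ for every meager set $M$
if and only if $X$ has strong measure zero. This is a metric property, and it is
preserved by every continuous function $f\colon\rr\to\rr$. Strongly meager sets
were introduced by Prikry as the dual notion. Two failures of the duality are
known in the Cantor group under the continuum hypothesis (CH). Bartoszy\'nski
and Shelah \cite{BS} proved that the strongly meager sets do not form an ideal.
Bartoszy\'nski, Nowik and Weiss \cite{BNW} constructed a strongly meager set
that some uniformly continuous function maps onto the whole group.

We show that strong meagerness is as far from being a metric property as
possible: it determines the affine structure of the line. Let us say that
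$f\colon A\to\rr$ {\it preserves strongly meager sets} if $f(X)$ is strongly
meager whenever $X\su A$ is. We call $f$ {\it degenerate} if $f(A\se Z)$ is
countable for some null set $Z$. Our set-theoretic assumption is $\cov=\cc$;
that is, $\rr$ is not the union of fewer than continuum many null sets. It
follows from CH and from Martin's axiom, and it holds in the random real model
(see \cite{BJ}).

\begin{theorem}\label{t1}
Assume $\cov=\cc$. Let $A\su\rr$ be Borel, and let $f\colon A\to\rr$ be a
nondegenerate Borel function. Then $f$ preserves strongly meager sets if and
only if there are a number $c\ne0$ and a countable set $S$ such that
\begin{equation}\label{e1}
f(x)\in S\cup(cx+S)\qquad\text{for every }x\in A.
\end{equation}
\end{theorem}

The condition is clearly sufficient: if $x_0\in X\su A$, then \eqref{e1} gives
$f(X)\su cX+(S\cup(S-cx_0))$. Note that the necessity is claimed at every point
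of $A$, with one and the same $c$. Here are the most important special cases.

\begin{theorem}\label{t2}
Assume $\cov=\cc$.
\begin{enumerate}[{\rm (i)}]
\item A one-to-one Borel function $f$ on a Borel set of positive measure
preserves strongly meager sets if and only if $f(x)-cx$ has countable range for
some $c$.
\item Let $f$ be defined on an interval, and suppose that it is either
continuous and one-to-one, or continuously differentiable. Then $f$ preserves
strongly meager sets if and only if it is affine.
\item For every $c\ne0,1$ there is a strongly meager set $X$ such that
$X\cup cX$ is not strongly meager.
\end{enumerate}
\end{theorem}

Theorem \ref{t2} follows from Theorem \ref{t1}. In (i) the function is
nondegenerate and $f^{-1}(S)$ is countable. The first case of (ii) follows from
(i), as a continuous function with countable range is constant on an interval.
In the second case, a nonconstant $f$ is one-to-one on a subinterval, and so it
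is nondegenerate. If \eqref{e1} holds, then all but countably many points are
non-isolated points of a level set of $f$ or of $f(x)-cx$. At such points $f'$
equals $0$ or $c$, and thus $f'$ is constant by continuity. For (iii), apply
Theorem \ref{t1} to the function that equals $x$ for $x\ge0$ and $cx$ for $x<0$.

Thus, under CH, no description of the strongly meager sets can be invariant
under bi-Lipschitz real analytic changes of variable, or even under any single
non-affine homeomorphism.

Our main application concerns a variant of the Erd\H os similarity problem. A
set $X$ is {\it full measure universal} if every set of full measure contains
$\lambda X+t$ for some $\lambda\ne0$ and $t$. Every strongly meager set has this
property. Jung and Lai proved that the sets having an affine copy in every
comeager set are exactly the sets of strong measure zero. This led them to the
following two conjectures \cite[Section 4]{JL}.

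(J1): {\it A set is full measure universal if and only if it is strongly
meager.}

(J2): {\it Every full measure universal set is countable.}

Both are true for analytic sets, by a recent theorem of Yavicoli \cite{Y}. For
arbitrary sets we prove that both are independent of ZFC.

\begin{theorem}\label{t3}
If $\cov=\cc$, then there is a set $X\su[1,2]$ which is not strongly meager,
although every set of full measure contains $\lambda X$ for some $\lambda>0$.
In particular, {\rm (J1)} and {\rm (J2)} are false.
\end{theorem}

Indeed, by (ii) of Theorem \ref{t2} there is a strongly meager set
$Y\su[0,\log2]$ such that $X=\exp(Y)$ is not strongly meager. If $N$ is null,
then so is $M=\log(N\cap(0,\infty))$. Choosing $t$ with $Y\cap(M+t)=\emp$, we
obtain $(e^{-t}X)\cap N=\emp$. The set $X$ is uncountable, since countable sets
are strongly meager.

\begin{theorem}\label{t4}
After adding $\aleph_2$ Cohen reals to any model of {\rm ZFC}, both {\rm (J1)}
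and {\rm (J2)} are true.
\end{theorem}

We prove Theorems \ref{t1} and \ref{t4} in Section 2. The second of these is
obtained by inserting Yavicoli's theorem into Carlson's argument \cite{C} for
the consistency of the dual Borel conjecture, the statement that all strongly
meager sets are countable. We end this section with some comments and questions.

{\it Remarks on Theorem \ref{t1}.} Some hypothesis beyond ZFC is needed, since
under the dual Borel conjecture every function preserves strongly meager sets.
Nondegeneracy is needed as well, as the example of Section 3 shows.

\begin{problem}
Assume {\rm CH}. Which degenerate Borel functions preserve strongly meager sets?
\end{problem}

The statement resembles the theorem of Beurling and Helson \cite{BH} on the
changes of variable that preserve absolutely convergent Fourier series, and our
proof is also Fourier analytic. Its lemmas are theorems of ZFC, and they say
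something about translating measurable sets. For example, {\it there is a closed
null set $C$ such that, for every null set $N$ and almost every $\lambda>0$, no
translate of $\lambda C$ lies in $N$.} To see this, apply Lemma \ref{l2} to
$f=\exp$, $D=[0,1]$ and $M=\log(N\cap(0,\infty))$. If $e^{-t}(C+r)\su N$, then
the measure $\mu_r$ is concentrated on $M+t$, and this can happen only for a
null set of $t$.

{\it Remarks on Theorems \ref{t3} and \ref{t4}.} Every countable set is full
measure universal, so these results do not decide the original conjecture of
Erd\H os, which concerns sets of positive measure. Clearly (J2) implies the dual
Borel conjecture. We do not know the answer to the following.

\begin{problem}
Does the dual Borel conjecture imply {\rm (J2)}?
\end{problem}

\section{Proof of Theorems \ref{t1} and \ref{t4}}
We put $e(u)=e^{2\pi iu}$, and denote by $\|u\|$ the distance of the real number
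$u$ from $\zz$. Let
$$p(u)=\max(0,\,4-16\|u\|)=1+\sum_{j\ne0}c_je(ju).$$
Then $0\le p\le4$, $\sum|c_j|<\infty$, and $p(u)=0$ for $\|u\|\ge1/4$. If
$k_n\to\infty$, then the closed set
\begin{equation}\label{e2}
\{y\colon \|k_ny\|\le1/4\text{ for every }n\}
\end{equation}
is null, because it occupies at most half of the measure of any interval.

We shall construct measures as weak limits of Riesz-type products on compact
sets. Recall that if $\nu_n\to\mu$ weakly, then $\mu(U)\le\liminf\nu_n(U)$ for
every open set $U$. In particular, if a closed set carries $\nu_n$ for all large
$n$, then it carries $\mu$.

For a Borel function $f$ on a Borel set $D\su\rr$, let $E(f,D)$ be the set of
triples $(x,h,k)$ such that $x,\,x+h,\,x+k,\,x+h+k\in D$ and
$$f(x)+f(x+h+k)=f(x+h)+f(x+k).$$
The first lemma is a form of the linearity test of Blum, Luby and Rubinfeld
\cite{BLR}.

\begin{lemma}\label{l1}
If $E(f,D)$ has positive measure in $\rr^3$, then $f$ agrees with an affine
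function on a subset of $D$ of positive measure.
\end{lemma}
\begin{proof}
Extend $f$ by zero outside $D$, and let $\ep=1/100$. By Fubini's theorem and the
density theorem, there are $x,h_0,k_0$ and $\de>0$ such that
$$T=\{(u,v)\in[0,1]^2\colon (x,\,h_0+\de u,\,k_0+\de v)\in E(f,D)\}$$
has measure greater than $1-\ep$. Put $\al(u)=f(x+h_0+\de u)$,
$\be(v)=f(x+k_0+\de v)$ and $D'=\{u\colon x+h_0+\de u\in D\}$. On $T$ we have
$u\in D'$, and $\al(u)+\be(v)$ depends only on $u+v$.

Let $|s|\le\ep$. The points $(u,v)\in[0,1]^2$ with $(u+s,v)\in T$ and
$(u,v+s)\in T$ form a set of measure greater than $1-4\ep$. At these points
$\al(u+s)-\al(u)=\be(v+s)-\be(v)$. Fixing a suitable $v$, we find a number
$\phi(s)$ such that
$$U_s=\{u\in[0,1]\colon u+s\in D',\ \al(u+s)-\al(u)=\phi(s)\}$$
has measure greater than $1-4\ep$. This property determines $\phi(s)$. The graph
of $\phi$ is Borel by Fubini's theorem, so $\phi$ is a Borel function.

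If $|s|,|s'|,|s+s'|\le\ep$, then $U_s\cap(U_{s'}-s)\cap U_{s+s'}\ne\emp$, since
$13\ep<1$. Hence $\phi(s+s')=\phi(s)+\phi(s')$. A measurable solution of
Cauchy's equation near the origin is linear, so $\phi(s)=bs$. Finally, there is
a $u$ that belongs to $U_s$ for a set of $s$ of positive measure. For these $s$
we have $u+s\in D'$ and $\al(u+s)=\al(u)+bs$.
\end{proof}

The next lemma treats the opposite case. The essential point is that the
exceptional set of $t$ does not depend on $r$. The use of additive quadruples to
bound Fourier coefficients is familiar from the work of Gowers \cite{G}.

\begin{lemma}\label{l2}
Let $D$ be a compact set of positive measure, let $f$ be continuous on $D$, and
suppose that $E(f,D)$ has measure zero. Then there are a closed null set $C$ and
nonzero finite Borel measures $\mu_r$ $(r\in\rr)$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\mu_r$ is concentrated on $\{x\in D\colon f(x)\in C+r\}$.
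\item If $M$ is null, then for almost every $t$ we have $\mu_r(M+t)=0$ for
all $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi\in\rr$ let $g_\xi(x)=e(\xi f(x))$ on $D$ and $g_\xi=0$ elsewhere. Put
$a(\xi)=\sup_\eta|\widehat{g_\xi}(\eta)|$. Then $a$ is continuous and
$a\le|D|$. We claim that
\begin{equation}\label{e3}
\lim_{T\to\infty}\frac1T\int_0^Ta(\xi+jk)\,dk=0\qquad(\xi\in\rr,\ j\ne0).
\end{equation}
Let $\psi$ be a smooth function of compact support that equals $1$ on $D$. Since
$\widehat{g_\xi}=\widehat{g_\xi}*\widehat\psi$, H\"older's inequality gives
$a(\xi)\le\|\widehat\psi\|_{4/3}\|\widehat{g_\xi}\|_4$. By Plancherel's theorem,
$$\|\widehat{g_\xi}\|_4^4=\iiint g_\xi(x)\,\overline{g_\xi(x+h)}\,
\overline{g_\xi(x+h')}\,g_\xi(x+h+h')\,dx\,dh\,dh'=\int e(\xi u)\,d\theta(u).$$
Here $\theta$ is the image, under $f(x)-f(x+h)-f(x+h')+f(x+h+h')$, of Lebesgue
measure on the bounded set where this expression is defined. By assumption
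$\theta(\{0\})=0$. For $u\ne0$ the mean of $e((\xi+jk)u)$ over $k\in[0,T]$ tends
to zero. So the mean of $a(\xi+jk)^4$ tends to zero by bounded convergence, and
\eqref{e3} follows.

If $W(y)=\sum_\xi b_\xi e(\xi y)$ is a countable sum with $\sum|b_\xi|<\infty$,
then we put $[W]=\sum_\xi|b_\xi|a(\xi)$. We define $W_0=G_0=1$ and, recursively,
$$W_n(y)=W_{n-1}(y)\,p(k_ny),\qquad G_n=W_n-W_{n-1}.$$
If $b_\xi$ are the coefficients of $W_{n-1}$, then
$$[G_n]\le\sum_\xi\sum_{j\ne0}|b_\xi|\,|c_j|\,a(\xi+jk_n).$$
By \eqref{e3} and dominated convergence, the mean of the right hand side over
$k_n\in[0,T]$ tends to zero. Hence we can choose $k_n>n$ so that
$[G_n]<2^{-n-1}|D|$. Let $C$ be the set \eqref{e2}.

Let $\nu_{n,r}$ be the measure on $D$ with density $W_n(f(x)-r)$. Its total mass
differs from $|D|$ by at most $\sum_{m\ge1}[G_m]\le|D|/2$. Therefore a
subsequence of $(\nu_{n,r})_n$ converges weakly to a nonzero measure $\mu_r$.
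For $n\ge m$ the measure $\nu_{n,r}$ is carried by the closed set where
$\|k_m(f(x)-r)\|\le1/4$. This proves (i).

Let $U$ be an open set of finite measure, and put
$$F_\xi(t)=\int_{U+t}g_\xi(x)\,dx,\qquad
S_U(t)=\sum_{n\ge0}\sum_\xi|b_{n,\xi}|\,|F_\xi(t)|,$$
where $b_{n,\xi}$ are the coefficients of $G_n$. Since $F_\xi$ is the
convolution of $g_\xi$ with the characteristic function of $-U$, we have
$\|F_\xi\|_2\le a(\xi)|U|^{1/2}$. Thus $\|S_U\|_2\le2|D|\,|U|^{1/2}$. On the
other hand,
$$\nu_{n,r}(U+t)=\sum_{m=0}^n\sum_\xi b_{m,\xi}\,e(-\xi r)F_\xi(t)\le S_U(t),$$
and so $\mu_r(U+t)\le S_U(t)$ for all $r$ and $t$.

Given a null set $M$, take open sets $U_m\supset M$ with $|U_m|<4^{-m}$. Then
$\sum_mS_{U_m}\in L^2$, and hence $S_{U_m}(t)\to0$ for almost every $t$. Every
such $t$ satisfies (ii).
\end{proof}

The following two lemmas will show that one affine piece of $f$ controls $f$
everywhere. We denote by $\limsup I_i$ the set of points that belong to
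infinitely many of the sets $I_i$. Lemma \ref{l3} is a version for measures of
results of Pawlikowski \cite{P} and of Shmerkin and Yavicoli
\cite[Theorem 1.4]{SY}. Sets with almost independent translates are also basic
in \cite{BS}.

\begin{lemma}\label{l3}
For every sequence $(\de_i)$ of positive numbers there are a compact null set
$C$ and a nonzero finite Borel measure $\mu$ on $C$ with the following property.
For every null set $M$ there are intervals $I_i$ with $|I_i|\le\de_i$ such that
$\mu(M-r)=0$ whenever $r\notin\limsup I_i$.
\end{lemma}
\begin{proof}
Put $L_n=2\cdot64^n$, and choose $\eta_n>0$ such that $2\eta_n\le\de_i$ for all
$i\le\sum_{m=1}^nmL_m$. Let $V_0$ be the characteristic function of $[0,1]$, and
let
$$V_n(y)=V_{n-1}(y)\,p(k_ny^2),\qquad g_n=V_n-V_{n-1}.$$
Then $V_n\le4^n$ and $|g_n|\le4^n$. We claim that, if $k_n>n$ is large enough,
then
\begin{equation}\label{e4}
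\left|\int g_n\right|\le2^{-n-1},\qquad
\left|\int g_n(y)g_n(y+h)\,dy\right|\le\frac{4^{-n}}2\quad(|h|\ge\eta_n).
\end{equation}
The second integral equals
$$\sum_{j,l\ne0}c_jc_l\int e\bigl(k_n(jy^2+l(y+h)^2)\bigr)\,
V_{n-1}(y)V_{n-1}(y+h)\,dy.$$
The supremum and the total variation of $V_{n-1}(y)V_{n-1}(y+h)$ are bounded
independently of $h$. If $j+l\ne0$, then the second derivative of the phase is
at least $2k_n$ in absolute value. If $j+l=0$, then the phase is linear, and its
slope is at least $2k_n\eta_n$ in absolute value. By van der Corput's lemma the
integrals tend to zero as $k_n\to\infty$, uniformly in $j,l$ and $h$. The first
inequality of \eqref{e4} is obtained in the same way.

We have $1/2\le\int V_n\le3/2$. So a subsequence of the measures $V_n(y)\,dy$
converges weakly to a nonzero measure $\mu$. It is carried by the set $C$ of
those $y\in[0,1]$ for which $y^2$ belongs to the set \eqref{e2}, and $C$ is a
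compact null set.

For an open set $U$ with $|U|\le1$, let $B_n(U)$ be the set of those $r$ for
which $\bigl|\int_{U-r}g_n\bigr|>2^{-n}$. Suppose that $r_1,\ldots,r_L\in B_n(U)$
have mutual distances at least $\eta_n$. With a suitable choice of signs, the
Cauchy--Schwarz inequality and \eqref{e4} give
$$L2^{-n}<\int_U\sum_{i=1}^L\pm g_n(z-r_i)\,dz
\le\left(L16^n+\frac{L^24^{-n}}2\right)^{1/2}.$$
Hence $L<L_n$. Taking a maximal such system, we see that $B_n(U)$ can be covered
by $L_n$ intervals of length $2\eta_n$.

Let $M$ be null, and take open sets $U_m\supset M$ with $|U_m|<8^{-m}$. Cover
$B_n=\bigcup_{m\le n}B_n(U_m)$ by $nL_n$ intervals of length $2\eta_n$. List
these intervals, for $n=1,2,\ldots$ in turn, as $I_1,I_2,\ldots$. Then
$|I_i|\le\de_i$. If $r\notin\limsup I_i$, then there is an $m_0$ such that
$r\notin B_n$ for all $n>m_0$. For $n>m>m_0$ we obtain
$$\int_{U_m-r}V_n\le4^m|U_m|+\sum_{l=m+1}^n2^{-l}\le2^{1-m}.$$
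Thus $\mu(U_m-r)\le2^{1-m}$ for every $m>m_0$, and $\mu(M-r)=0$.
\end{proof}

The next lemma is in the spirit of the theorem of Erd\H os, Kunen and Mauldin
\cite{EKM} on null sets whose sum with a given perfect set is $\rr$.

\begin{lemma}\label{l4}
Let $\si$ be an atomless Borel probability measure on $\rr$. Then there are a
null set $H$ and numbers $0<\de_i\le2^{-i}$ with the following property. For
every sequence of intervals $I_i$ with $|I_i|\le\de_i$ there is a Borel
probability measure $\rho$ such that $\rho*\si$ is absolutely continuous, and
$z-\limsup I_i\su H$ for $\rho$-almost every $z$.
\end{lemma}
\begin{proof}
For integers $\xi$ and $j\ne0$ we have
\begin{equation}\label{e5}
\lim_{T\to\infty}\frac1T\sum_{m=1}^T|\widehat\si(\xi+jm)|=0.
\end{equation}
This is Wiener's argument: the upper limit of the means of
$|\widehat\si(\xi+jm)|^2$ is at most the $\si\times\si$ measure of
$\{(x,x')\colon j(x-x')\in\zz\}$, which is zero.

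Let $q_i\ge0$ be a smooth function of period $1$ and mean $1$ that vanishes
where $\|u\|>2^{-i}$. Put $Q_i(u)=\sum_j|\widehat{q_i}(j)|\,e(ju)$, $P_0=1$ and
$P_n(y)=P_{n-1}(y)Q_n(m_ny)$, where the positive integers $m_n$ are chosen
recursively so that
$$\sum_{\xi\in\zz}\sum_{j\ne0}\widehat{P_{n-1}}(\xi)\,|\widehat{q_n}(j)|\,
|\widehat\si(\xi+jm_n)|<2^{-n-1}.$$
This is possible by \eqref{e5} and dominated convergence. The Fourier
coefficients of $P_n-1$ are nonnegative, and summing over the steps we get
\begin{equation}\label{e6}
\sum_{\xi\in\zz}\widehat{(P_n-1)}(\xi)\,|\widehat\si(\xi)|\le1/2.
\end{equation}
Put $\de_i=2^{-i}/m_i$. Let $H$ be the set of those $z$ for which
$\|m_iz\|\le2^{1-i}$ for infinitely many $i$. It is null by the Borel--Cantelli
lemma.

Given the intervals, pick $b_i\in I_i$ and let
$R_n(y)=\prod_{i=1}^nq_i(m_i(y-b_i))$. Expanding the product, we see that the
Fourier coefficients of $R_n-1$ are majorized in absolute value by those of
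$P_n-1$. Thus \eqref{e6} gives $1/2\le R_n*\si\le3/2$. Integrating over a
period, we also get $1/2\le\int_0^1R_n\le3/2$. Let $\rho\ne0$ be the weak limit
of a subsequence of the measures $R_n(y)\,dy$ on $[0,1]$. If $\psi\ge0$ is
continuous and has compact support, then
$$\int\psi\,d(\rho*\si)\le\sup_n\int\psi(z)\,(R_n*\si)(z)\,dz
\le\frac32\int\psi.$$
So $\rho*\si$ is absolutely continuous.

For $\rho$-almost every $z$ we have $\|m_i(z-b_i)\|\le2^{-i}$ for all $i$. For
such a $z$, the relation $r\in I_i$ implies $\|m_i(z-r)\|\le2^{1-i}$. Hence
$z-r\in H$ for every $r\in\limsup I_i$. It remains to normalize $\rho$.
\end{proof}

We also need a standard perfect set argument.

\begin{lemma}\label{l5}
Let $g,h$ be Borel functions on a Borel set $A\su\rr$. Suppose that $A$ cannot
be covered by countably many level sets of $g$ and $h$. Then there is a Borel
probability measure $\tau$ on $A$ whose images under $g$ and $h$ are atomless.
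\end{lemma}
\begin{proof}
Give $A$ a finer Polish topology, with the same Borel sets, in which $g$ and $h$
are continuous (see \cite[Section 13]{K}). Call a set small if it can be covered
by countably many level sets of $g$ and $h$. The union of all small open sets is
small. So its complement $F$ is nonempty and closed, and no nonempty relatively
open subset of $F$ is small. Each such subset therefore contains points $x,y$
with $g(x)\ne g(y)$ and $h(x)\ne h(y)$. The usual Cantor scheme now gives a
Cantor set on which both functions are one-to-one. Let $\tau$ be any atomless
probability measure on this set.
\end{proof}

\subsection*{Proof of Theorem \ref{t1}}
We use the assumption $\cov=\cc$ in the following form. {\it If $\theta$ is a
nonzero finite Borel measure on a Polish space, then fewer than $\cc$ sets of
$\theta$-measure zero cannot cover a set of full $\theta$-measure.} This is
obvious if $\theta$ has an atom, and otherwise it follows from the isomorphism
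theorem for measures \cite[Theorem 17.41]{K}.

Suppose that $f$ is nondegenerate and preserves strongly meager sets. Only
countably many level sets of $f$ have positive measure, and after removing them
from $A$ we are left with a set of positive measure. By Luzin's theorem there is
a compact set $D\su A$ of positive measure such that $f|_D$ is continuous and
all of its level sets are null.

Let $M_\al$ $(\al<\cc)$ enumerate the Borel null sets $M$ with $M+\qq=M$. Every
null set is contained in one of these. Hence a set $X$ is strongly meager if for
every $\al$ there is a $t_\al$ with $X\cap(M_\al+t_\al)=\emp$.

{\it Step 1: $f$ is affine on a set of positive measure.} Suppose that $E(f,D)$
has measure zero, and take $C$ and $\mu_r$ from Lemma \ref{l2}. Let $r_\al$
$(\al<\cc)$ enumerate $\rr$. We define $t_\al$ and $x_\al$ by transfinite
recursion.

At stage $\al$ choose $t_\al\notin\bigcup_{\be<\al}(x_\be-M_\al)$ such that
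$\mu_r(M_\al+t_\al)=0$ for all $r$. This is possible, since the excluded values
form fewer than $\cc$ null sets. Now all the sets $M_\be+t_\be$ $(\be\le\al)$
have $\mu_{r_\al}$-measure zero. So we can choose $x_\al\in D$ outside their
union such that $f(x_\al)\in C+r_\al$.

The set $X=\{x_\al\colon\al<\cc\}$ is disjoint from every $M_\al+t_\al$, and
thus it is strongly meager. But $f(X)-C=\rr$, a contradiction.

Therefore $E(f,D)$ has positive measure. By Lemma \ref{l1}, $f(x)=cx+d$ on a
Borel set $D_0\su D$ of positive measure, and $c\ne0$ by the choice of $D$.
Replacing $f$ by $(f-d)/c$, we may assume that $f(x)=x$ on $D_0$.

{\it Step 2: \eqref{e1} holds with $c=1$.} Suppose not. By Lemma \ref{l5} there
is a Borel probability measure $\tau$ on $A$ whose images under $-f(x)$ and
$x-f(x)$ are atomless. Let $\si$ be the average of these two images. Take $H$
and $(\de_i)$ from Lemma \ref{l4}, and then take $C$ and $\mu$ from Lemma
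\ref{l3}.

For a null set $M$, let $R(M)$ denote the set $\limsup I_i$ given by Lemma
\ref{l3}. It is null, since $\sum\de_i<\infty$. Let $\rho_M$ be the measure that
Lemma \ref{l4} assigns to the same intervals. The sets
$$Z=\rr\se(D_0+\qq)\qquad\text{and}\qquad N=H\cup(C+\qq)$$
are null. Let $r_\al$ $(\al<\cc)$ now enumerate $\rr\se R(Z)$. We shall define
numbers $t_\al$ and points $x_\al,y_\al\in A$ such that, for every $\al<\cc$,
\begin{enumerate}[(a)]
\item $x_\be,y_\be\notin M_\gamma+t_\gamma$ for all $\be,\gamma\le\al$;
\item $\tau(M_\al+t_\al)=0$;
\item $R(M_\al)+t_\al\su f(x_\al)-H$;
\item $r_\al\in f(\{x_\be,y_\be\colon\be\le\al\})-N$.
\end{enumerate}
Suppose that this has been done below $\al$. We choose $x_\al$ and $t_\al$
together. Put $\rho=\rho_{M_\al}$, let $(x,z)$ be distributed according to
$\tau\times\rho$, and put $t=f(x)-z$. The distributions of
$$-t=z-f(x)\qquad\text{and}\qquad x-t=z+(x-f(x))$$
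are both majorized by $2\rho*\si$, so they are absolutely continuous.
Consequently, each of the following conditions holds for almost every $(x,z)$:
\begin{enumerate}[$\bullet$]
\item $x\notin M_\be+t_\be$, for a given $\be<\al$ (by (b));
\item $x-t\notin M_\al$;
\item $t\notin(x_\be-M_\al)\cup(y_\be-M_\al)$, for a given $\be<\al$;
\item $\tau(M_\al+t)=0$ (this holds for Lebesgue almost every $t$, by Fubini's
theorem);
\item $z-R(M_\al)\su H$.
\end{enumerate}
There are fewer than $\cc$ conditions, so some pair $(x,z)$ with $x\in A$
satisfies all of them. Put $x_\al=x$ and $t_\al=t$. Then (b) holds, and so does
(a), except for the requirements on $y_\al$. If $r\in R(M_\al)$, then
$f(x_\al)-(r+t_\al)=z-r\in H$, which proves (c).

We turn to $y_\al$. If $r_\al\in R(M_\be)+t_\be$ for some $\be\le\al$, then (d)
follows from (c), and we put $y_\al=x_\al$. Otherwise Lemma \ref{l3} gives
$$\mu(M_\be+t_\be-r_\al)=0\quad(\be\le\al),\qquad\mu(Z-r_\al)=0.$$
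So there is a $w\in C$ such that $w+r_\al$ belongs neither to $Z$ nor to any of
the sets $M_\be+t_\be$ $(\be\le\al)$. Choose $q\in\qq$ with $w+r_\al+q\in D_0$,
and let $y_\al$ be this point. Since $M_\be+\qq=M_\be$, condition (a) holds.
Also $f(y_\al)-r_\al=w+q\in N$, which gives (d). This completes the recursion.

By (a), the set $X=\{x_\al,y_\al\colon\al<\cc\}$ is strongly meager. By (d), the
set $f(X)-N$ contains $\rr\se R(Z)$. Therefore $f(X)-N'=\rr$, where $N'$ is the
null set $N\cup(f(x_0)-R(Z))$. Thus $f(X)$ is not strongly meager, a
contradiction. \hfill$\square$

\subsection*{Proof of Theorem \ref{t4}}
We use the following consequence of \cite[Theorem 1.1]{Y}: {\it for every
uncountable closed set $F\su\rr$ there is a null set that meets $\lambda F+t$
for all $\lambda\ne0$ and $t\in\rr$.}

Countable sets are strongly meager, and strongly meager sets are full measure
universal. So (J2) implies (J1), and it is enough to show that no set $X$ of
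cardinality $\aleph_1$ is full measure universal in the extension.

Let $P$ consist of the finite sequences $(U_0,\ldots,U_{n-1})$, where $U_i$ is a
finite union of open intervals with rational endpoints and $|U_i|<2^{-i}$.
Order $P$ by extension. Being countable and atomless, $P$ is equivalent to Cohen
forcing. The set $X$ is added by $\aleph_1$ of the Cohen reals. Hence we may
assume that $X$ lies in the ground model and that we force with $P\times Q$,
where $Q$ adds $\aleph_2$ Cohen reals by finite conditions. The generic sequence
$(U_i)$ defines a null set $N=\limsup U_i$. We prove that $N$ meets every affine
copy of $X$.

Otherwise there are names $\dot\lambda,\dot t$, a positive integer $m$ and a
condition forcing that $(\dot\lambda X+\dot t)\cap\dot N=\emp$ and that
$(\dot\lambda,\dot t)$ belongs to
$$K=\{(\lambda,t)\colon 1/m\le|\lambda|\le m,\ |t|\le m\}.$$
For each $x\in X$ choose a stronger condition $(p_x,q_x)$ forcing that
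$\dot\lambda x+\dot t\notin\dot U_i$ whenever $i$ is at least the length of
$p_x$. By the $\Delta$-system lemma there is an uncountable set $Y\su X$ such
that all the $p_x$ $(x\in Y)$ are the same sequence $p^*$, and any finitely many
of the $q_x$ $(x\in Y)$ have a common extension. Let $n$ be the length of $p^*$.

Apply the quoted theorem, in the ground model, to the closure of $Y$. Cover the
resulting null set by an open set $U$ with $|U|<2^{-n}$. As $U$ is open, it
meets every affine copy of $Y$. By the compactness of $K$, there are a finite
set $Y_0\su Y$ and a finite union $U'\su U$ of open intervals with rational
endpoints such that $(\lambda Y_0+t)\cap U'\ne\emp$ for every
$(\lambda,t)\in K$. This is a first order statement about the ordered field of
the reals, so it remains true in the extension.

Append $U'$ to $p^*$, and take a common extension of the $q_x$ $(x\in Y_0)$. The
resulting condition forces both $\dot U_n=U'$ and
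$(\dot\lambda Y_0+\dot t)\cap\dot U_n=\emp$, which is impossible.
\hfill$\square$

\section{An example}
The following result of ZFC shows that Theorem \ref{t1} does not extend to
degenerate functions.

\begin{theorem}\label{t5}
There are a compact null set $A$ and a Borel function $f\colon A\to\rr$ such
that $f$ preserves strongly meager sets, but \eqref{e1} fails for every $c$ and
every countable set $S$.
\end{theorem}
\begin{proof}
Put $b_n=4^n$, $B_0=1$ and $B_n=b_1\cdots b_n$. Every real number $t$ has a
unique expansion $t=\lfloor t\rfloor+\sum_{n\ge1}t_n/B_n$ with integer digits
$0\le t_n<b_n$ such that $t_n\ne b_n-1$ infinitely often. Let
$$\phi(t)=\sum_{n\text{ even}}t_n/B_n.$$
Let $A$ be the set of those $x\in[0,1)$ whose digits are all $0$ or $1$, and put
$f=\phi|_A$.

Choose the digits of $x\in A$ by independent tosses of a fair coin. Then $f(x)$
and $x-f(x)$ are independent and have atomless distributions. So
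$f(x)-cx=(1-c)f(x)-c(x-f(x))$ has an atomless distribution for every $c$,
including $c=0$. Hence, for any given $c$ and $S$, the relation in \eqref{e1}
fails with probability one.

Let $T$ be the set of those $t$ for which $t_n\ge b_n-2$ infinitely often. If
$t_n\ge b_n-2$ and $x\in A$, then $\|B_{n-1}(t+x)\|\le2/b_n$. Thus $T+A$ is null
by the Borel--Cantelli lemma. If $t\notin T$ and $x\in A$, then the $n$th digit
of $t+x$ is $t_n+x_n$ for all large $n$. Therefore
\begin{equation}\label{e7}
\phi(t+x)-\phi(t)-f(x)\in\qq\qquad(t\notin T,\ x\in A).
\end{equation}

Now let $X\su A$ be nonempty and strongly meager, and let $N$ be a Borel null
set. By Fubini's theorem there is an $s$ such that
$N_1=\{y\colon\phi(y)+s\in N+\qq\}$ is null. Choose $t$ such that $X+t$ is
disjoint from $N_1\cup(T+A)$. Then $t\notin T$, and \eqref{e7} shows that
$f(X)+\phi(t)+s$ is disjoint from $N$. So $f(X)$ is strongly meager.
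\end{proof}

\end{document}
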